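# A short variational proof of Peterson's cohomological characterization of property (T)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson proved that a separable finite factor has property (T) if and only if its closable derivations with suitable domains are inner. We give a short proof from textbook facts. It uses no Markov semigroups, no theory of Dirichlet forms and no conditionally completely negative maps. The spectral gap theorems of Connes and of Connes–Jones, on which the known proof depends, are proved along the way, the former by a second derivative test on the unitary group. The proof also shows that Peterson's hypothesis on the domain is necessary when the domain has countable dimension.

## 1. Introduction

### Definitions and the theorem

Throughout, $N$ is a finite factor with tracial state $\tau$. A *domain* is a weakly dense unital $*$-subalgebra $A\subset N$.

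A *bimodule* is a Hilbert space $H$ with commuting normal unital left and right actions of $N$. We write $[x,\xi]=x\xi-\xi x$, and $H^c$ for the space of vectors commuting with $N$. Each $\xi\in H$ has densities $\ell_\xi,r_\xi\in L^1(N)_+$, defined by
$$\langle x\xi,\xi\rangle=\tau(x\ell_\xi),\qquad \langle \xi x,\xi\rangle=\tau(xr_\xi).$$

A *derivation* is a linear map $\delta:A\to H$ from a domain to a bimodule with $\delta(ab)=a\delta(b)+\delta(a)b$. It is *closable* if it is closable as an operator from $L^2(N)$ to $H$. It is *inner* if $\delta=[\,\cdot\,,\xi]$ for some $\xi\in H$.

As in [Pe, §3], $N$ has *property (T)* if for each $\varepsilon>0$ there are a finite $F\subset N$ and $\gamma>0$ such that, in every bimodule,
$$\max\Big\{\|\ell_\xi-1\|_1,\ \|r_\xi-1\|_1,\ \max_{x\in F}\|[x,\xi]\|\Big\}\le\gamma\quad\Longrightarrow\quad \operatorname{dist}(\xi,H^c)\le\varepsilon .$$
It has *property $\Gamma$* if for each finite $F\subset N$ and $\varepsilon>0$ there is a unitary $u\in N$ with $\tau(u)=0$ and $\|[x,u]\|_2<\varepsilon$ for $x\in F$.

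Call a finite $F\subset N$ a *Kazhdan set* if there is a constant $K$ such that
$$\operatorname{dist}(\xi,H^c)^2\le K\sum_{x\in F}\|[x,\xi]\|^2 \tag{1.1}$$
for all bimodules $H$ and all $\xi\in H$. It is a *non-$\Gamma$ set* if (1.1) holds for the single bimodule $H=L^2(N)$, where $H^c=\mathbb C1$.

**Theorem A** (Peterson [Pe, Theorem 0.1]). *For a separable finite factor $N$, the following are equivalent.*

1. *$N$ has property (T).*
2. *$N$ does not have property $\Gamma$, and every closable derivation whose domain contains a non-$\Gamma$ set is inner.*
3. *There is a weakly dense $*$-subalgebra $N_0\subset N$ of countable dimension such that every closable derivation whose domain contains $N_0$ is inner.*

### The known proof

To my knowledge, Peterson's is the only proof in the literature. The recent account in [KW] still describes the theorem as resting on the correspondence between derivations and Markov semigroups. The proof has four parts.

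- Kazhdan sets come from Connes–Jones [CJ, Proposition 1], as refined by Popa [Po1, Remark 4.1.6].
- A closable derivation is made real and exponentiated to a Markov semigroup, using noncommutative Dirichlet forms [Sa, DL, CS]. The Kazhdan inequality then bounds the derivation.
- The converse passes through a theory of unbounded conditionally completely negative maps [Pe, §§1–2] and through [PP, Lemma 3].
- The implication (2)⇒(1) also needs Connes' theorem [Co, Theorem 2.1] that a factor without property $\Gamma$ has a non-$\Gamma$ set. The shortest proof I know is Marrakchi's [Ma]. It combines Namioka-type inequalities for spectral projections, a maximality argument, and a passage from a corner to the whole factor.

### What is new

The proof below uses none of these results. It rests on three simplifications.

1. **One least-squares problem replaces the semigroup theory** (§3). The regularized energy of any derivation is exactly the energy of an inner derivation. We prove this using polynomials in the original domain. The derivation need not be real, and we never need to know that the bounded elements in the domain of its closure form an algebra.
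2. **The converse is a direct sum of inner derivations** (§4). No completely positive or conditionally negative maps occur in it.
3. **Connes' theorem is a second derivative test** (§5). This argument appears to be new. It is needed only for (2)⇒(1).

We also obtain a sharper statement.

**Theorem B.** *Let $A$ be a domain in a finite factor $N$. Consider the conditions:*

- *(i) $N$ has property (T) and $A$ contains a non-$\Gamma$ set;*
- *(ii) $A$ contains a Kazhdan set;*
- *(iii) every closable derivation on $A$ is inner.*

*Then (i)⇔(ii)⇒(iii). If $A$ has countable dimension, all three are equivalent.*

From (iii), [Pe] deduces property (T), but not that $A$ contains a Kazhdan set or a non-$\Gamma$ set. The long form of Peterson's theorem [Pe, Theorem 3.2] lists two auxiliary conditions. Our proof does not need them, but the appendix treats them so that the long form is recovered too.

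### Ideas taken from elsewhere

Section 2 combines two known devices, a convexity trick and a use of the Powers–Størmer inequality; see [Ta, Lemmas 2.2 and 2.6] and [AP]. The comparison of $a$ with $|a|$ in §3 is the Beurling–Deny idea [BD], which together with the chain rule also underlies [Sa, DL]. The regularization is Moreau's; see [VW] for its use with quantum Dirichlet forms. Applying (1.1) to approximating bimodules and then taking a circumcentre follows [Pe].

Section 4 adapts the classical direct sum argument for groups; compare [BHV, §2.12]. Section 5 includes a proof of the special case of the Borwein–Preiss principle [BP] that it needs. Cáceres [Ca] has applied that principle in II₁ factors to a different problem.

### Background

Besides basic functional analysis and Kaplansky's density theorem, we use three textbook facts (see [AP]).

- **(F1)** $\tau$ is the only tracial state on $N$, normal or not.
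- **(F2)** For $h,k\in L^1(N)_+$, the Powers–Størmer inequality $\|h^{1/2}-k^{1/2}\|_2^2\le\|h-k\|_1$ holds.
- **(F3)** If $R:N\to N$ is unital, trace preserving and completely positive, the GNS construction gives a bimodule and a vector $\zeta$ with $\langle x\zeta y,\zeta\rangle=\tau(R(x)y)$.

The following are immediate from the definitions. A Kazhdan set is a non-$\Gamma$ set. The existence of a Kazhdan set implies property (T). The existence of a non-$\Gamma$ set excludes property $\Gamma$. Finally, subtracting the central part of a vector violating (1.1) and normalizing gives:

> $(*)$ If $A$ contains no Kazhdan set, then for each finite $F\subset A$ and $\varepsilon>0$ there are a bimodule $H$ and a unit vector $\xi\perp H^c$ with $\|[x,\xi]\|<\varepsilon$ for all $x\in F$.

## 2. Property (T) gives Kazhdan sets

**Lemma 1.** *Let $A$ be a domain that either equals $N$ or contains a non-$\Gamma$ set. Let $\xi_\alpha\in H_\alpha$ be a net of unit vectors with $\|[a,\xi_\alpha]\|\to0$ for all $a\in A$. Then $\ell_{\xi_\alpha}\to1$ and $r_{\xi_\alpha}\to1$ weakly in $L^1(N)$, and $\|[x,\xi_\alpha]\|\to0$ for all $x\in N$.*

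*Proof.* We may replace $A$ by its norm closure, which is spanned by its unitaries. Put $h_\alpha=\ell_{\xi_\alpha}$. For a unitary $u\in A$, the vector $u\xi_\alpha u^*$ has left density $uh_\alpha u^*$, so
$$\|uh_\alpha u^*-h_\alpha\|_1\le2\|[u,\xi_\alpha]\|\to0 .$$

If $A=N$, every weak$^*$ cluster point of the states $\tau(\,\cdot\,h_\alpha)$ is therefore tracial, and equals $\tau$ by (F1).

If $A$ contains a non-$\Gamma$ set, (F2) gives $\|[a,h_\alpha^{1/2}]\|_2\to0$ for unitaries $a\in A$, hence for all $a\in A$. Thus $\operatorname{dist}(h_\alpha^{1/2},\mathbb C1)\to0$. Since $h_\alpha^{1/2}$ is a positive unit vector, $h_\alpha^{1/2}\to1$ in $L^2(N)$.

In both cases $\tau(xh_\alpha)\to\tau(x)$ for all $x\in N$. The same argument applies to the right densities. Consequently $\|y\xi_\alpha\|$ and $\|\xi_\alpha y\|$ tend to $\|y\|_2$ for every $y\in N$. For $x\in N$ and $a\in A$ this gives
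$$\limsup_\alpha\|[x,\xi_\alpha]\|\le2\|x-a\|_2,$$
and the right side can be made arbitrarily small. ∎

**Proposition 2.** *If $N$ has property (T), then $N$ contains a Kazhdan set, and so does every domain containing a non-$\Gamma$ set.*

*Proof.* Let $A$ be $N$ or such a domain, and suppose it contains no Kazhdan set. By $(*)$ there is a net of unit vectors $\xi_\alpha\perp H_\alpha^c$ to which Lemma 1 applies.

Take $F,\gamma$ from property (T) for $\varepsilon=1/2$. Pass to a tail of the net on which $\|[x,\xi_\alpha]\|\le\gamma$ for $x\in F$. The pairs $(\ell_{\xi_\alpha},r_{\xi_\alpha})$ tend weakly to $(1,1)$ in $L^1(N)\oplus L^1(N)$. By Mazur's theorem some finite convex combination of them, with weights $\lambda_\alpha$, is within $\gamma$ of $(1,1)$ in norm.

The vector $\xi=\bigoplus_\alpha\sqrt{\lambda_\alpha}\,\xi_\alpha$ has this combination as its pair of densities, and $\|[x,\xi]\|\le\gamma$ for $x\in F$. So $\xi$ is within $1/2$ of a central vector. But it is a unit vector orthogonal to all central vectors, a contradiction. ∎

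## 3. Kazhdan sets make closable derivations inner

Let $\delta:A\to H$ be a derivation. For $a\in A$, $x\in N$ and $t>0$ put
$$E(a)=\|\delta(a)\|^2+\|\delta(a^*)\|^2,\qquad E_t(x)=\inf_{a\in A}\Big(\frac1t\|x-a\|_2^2+E(a)\Big).$$

**Lemma 3.** *For each $t>0$ there are a bimodule $H_t$ and $\xi_t\in H_t$ such that $E_t(x)=\|[x,\xi_t]\|^2$ for all $x\in N$.*

*Proof.* **Least squares.** Define the linear map $\partial a=(\delta(a),\overline{\delta(a^*)})\in H\oplus\overline H$. The quantity
$$J_x(a)=\|x-a\|_2^2+tE(a)$$
is the squared distance from $(x,0)$ to $(a,\sqrt t\,\partial a)$. Let $P$ be the orthogonal projection onto the closure of the graph of $\sqrt t\,\partial$, and let $Rx\in L^2(N)$ be the first coordinate of $P(x,0)$.

Then $R$ is a self-adjoint contraction on $L^2(N)$, and $R1=1$ because $\delta(1)=0$. By Pythagoras' theorem,
$$tE_t(x)=\inf J_x=\langle x-Rx,x\rangle, \tag{3.1}$$
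and every minimizing sequence for $J_x$ converges to $Rx$ in $L^2(N)$.

**Positivity.** Let $a=a^*\in A$. Left and right multiplication by $a$ on $H$ are commuting self-adjoint operators $S,S'$ with spectra in $I=[-\|a\|,\|a\|]$. For a real polynomial $p$, the Leibniz rule gives
$$\delta(p(a))=q(S,S')\,\delta(a),\qquad q(s,s')=\frac{p(s)-p(s')}{s-s'} .$$
Hence $E(p(a))\le E(a)$ whenever $|p'|\le1$ on $I$. Such polynomials approximate $|s|$ uniformly on $I$: approximate the sign function in $L^1(I)$ by polynomials bounded by $1$, and integrate.

Now let $x\in N_+$, and let $(a_k)$ be a minimizing sequence for $J_x$. Since $J_x$ is convex and $J_x(a^*)=J_x(a)$, we may take $a_k=a_k^*$. We have
$$\|x-a_k\|_2^2-\big\|x-|a_k|\big\|_2^2=2\tau\big(x(|a_k|-a_k)\big)\ge0 .$$
We can therefore choose polynomials $p_k$ with
$$\big\|p_k(a_k)-|a_k|\big\|\le1/k,\qquad J_x(p_k(a_k))\le J_x(a_k)+1/k .$$
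The sequence $(p_k(a_k))$ is again minimizing, so $Rx=\lim_k|a_k|\ge0$.

Applying this also to $\|x\|1-x$ gives $0\le Rx\le\|x\|1$. Thus $R$ restricts to a positive unital map $N\to N$. It preserves $\tau$, since $R^*1=1$.

**Complete positivity.** Apply the positivity argument to the entrywise derivation $M_n(A)\to M_n(H)$, using the trace $\operatorname{Tr}\otimes\tau$ and the norm $\|(\eta_{jk})\|^2=\sum\|\eta_{jk}\|^2$. For a matrix $(x_{jk})$, the functional to be minimized is $\sum_{j,k}J_{x_{jk}}(a_{jk})$, so its minimizing sequences converge to $(Rx_{jk})$. Hence $(x_{jk})\ge0$ implies $(Rx_{jk})\ge0$.

Finally, take $\zeta$ from (F3). By (3.1),
$$\|[x,\zeta]\|^2=2\|x\|_2^2-2\langle Rx,x\rangle=2tE_t(x).$$
Put $\xi_t=\zeta/\sqrt{2t}$. ∎

**Proposition 4.** *If $A$ contains a Kazhdan set, every closable derivation $\delta:A\to H$ is inner.*

*Proof.* Take $F\subset A$ and $K$ as in (1.1), and put $C=2\big(K\sum_{x\in F}E(x)\big)^{1/2}$. Let $y\in A$ with $\|y\|\le1$. Since $E_t\le E$ on $A$, Lemma 3 gives
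$$E_t(y)=\|[y,\xi_t]\|^2\le4\operatorname{dist}(\xi_t,H_t^c)^2\le4K\sum_{x\in F}E_t(x)\le C^2 .$$
Letting $t\to0$, we find $a_k\in A$ with $\|a_k-y\|_2\to0$ and $\limsup_k\|\delta(a_k)\|\le C$. For $\eta$ in the domain of $\delta^*$,
$$|\langle\delta(y),\eta\rangle|=\lim_k|\langle a_k,\delta^*\eta\rangle|=\lim_k|\langle\delta(a_k),\eta\rangle|\le C\|\eta\| .$$
That domain is dense because $\delta$ is closable. So $\|\delta(y)\|\le C$, and $\delta$ extends to a bounded derivation on the norm closure $B$ of $A$.

The bounded set $X=\{\delta(u)u^*:u\in\mathcal U(B)\}$ lies in a unique smallest closed ball of $H$. Let $\xi$ be its centre. For $v\in\mathcal U(B)$, the affine isometry $\eta\mapsto v\eta v^*+\delta(v)v^*$ sends $\delta(u)u^*$ to $\delta(vu)(vu)^*$. It thus maps $X$ onto $X$ and fixes $\xi$. This says $\delta(v)=\xi v-v\xi$. Since unitaries span $B$, we get $\delta=[\,\cdot\,,-\xi]$. ∎

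## 4. The converse

**Proposition 5.** *A domain $A$ of countable dimension that contains no Kazhdan set carries a closable derivation that is not inner.*

*Proof.* Let $x_1,x_2,\dots$ span $A$. By $(*)$, choose unit vectors $\xi_n\in H_n$ with $\xi_n\perp H_n^c$ and $\|[x_j,\xi_n]\|\le2^{-n}$ for $j\le n$. Then
$$\delta(a)=\big([a,\xi_n]\big)_{n\ge1}$$
defines a derivation $A\to\bigoplus_nH_n$.

Suppose $\delta=[\,\cdot\,,\eta]$ with $\eta=(\eta_n)$. Then $\eta_n-\xi_n$ commutes with $A$, hence with $N$, so it is orthogonal to $\xi_n$. This forces $\|\eta_n\|\ge1$ for every $n$, which is impossible. So $\delta$ is not inner.

Closability can be checked in each coordinate. So suppose $\|a_k\|_2\to0$ and $[a_k,\xi]\to\eta$ in some bimodule; we must show $\eta=0$. Let $p_m=1_{[0,m]}(\ell_\eta+r_\eta)$ and $\zeta=p_m\eta p_m$. For $a\in N$, both $\|a\zeta\|^2$ and $\|\zeta a\|^2$ are at most $m\|a\|_2^2$. Therefore
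$$\|\zeta\|^2=\langle\eta,\zeta\rangle=\lim_k\langle[a_k,\xi],\zeta\rangle=\lim_k\langle\xi,[a_k^*,\zeta]\rangle=0 .$$
Since $p_m\uparrow1$ as $m\to\infty$, we get $\eta=0$. ∎

## 5. Connes' theorem by a second derivative test

**Proposition 6** (Connes). *If $N$ has no non-$\Gamma$ set, it has property $\Gamma$.*

The difficulty is that the almost central elements supplied by the hypothesis need not be uniformly bounded. We use them only as tangent directions, so their operator norms play no role.

*Proof.* The factor $N$ is of type II₁, since a basis of a matrix algebra is a non-$\Gamma$ set.

For self-adjoint $x$, both $\|b\|_2^2$ and $\|[x,b]\|_2^2$ are $L^2$-continuous in $b$, and both split as sums over the real and imaginary parts of $b$. The hypothesis therefore gives a net of self-adjoint $b_\alpha\in N$ with $\tau(b_\alpha)=0$, $\|b_\alpha\|_2=1$, and the first of the following limits:
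$$\|[x,b_\alpha]\|_2\to0,\qquad\tau(xb_\alpha)\to0,\qquad\tau(xb_\alpha^2)\to\tau(x)\qquad(x\in N). \tag{5.1}$$
The second limit holds because every weak cluster point of $(b_\alpha)$ in $L^2(N)$ is central and orthogonal to $1$. The third is Lemma 1 with $A=N$.

Fix a finite $F\subset N$ and $0<\varepsilon<1$. On the unitary group $\mathcal U(N)$, which is complete for $\|\cdot\|_2$, consider the continuous function
$$\Phi_0(v)=|\tau(v)|^2+\frac1\varepsilon\sum_{x\in F}\|[x,v]\|_2^2 .$$

**Step 1: a small perturbation of $\Phi_0$ attains its minimum.** For $n\ge1$ choose $u_n$ with $\Phi_{n-1}(u_n)\le\inf\Phi_{n-1}+\varepsilon8^{-n}$, and put
$$\Phi_n(v)=\Phi_{n-1}(v)+\varepsilon2^{-n}\|v-u_n\|_2^2 .$$
Since $\Phi_n(u_n)=\Phi_{n-1}(u_n)$, the choices of $u_n$ and $u_{n+1}$ give
$$\varepsilon2^{-n}\|u_{n+1}-u_n\|_2^2=\Phi_n(u_{n+1})-\Phi_{n-1}(u_{n+1})\le2\varepsilon8^{-n}.$$
So $u_n$ converges to a unitary $u$. The functions $\Phi_n$ converge uniformly to
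$$\Phi(v)=\Phi_0(v)+2\varepsilon\big(1-\operatorname{Re}\tau(z^*v)\big),\qquad z=\sum_{n\ge1}2^{-n}u_n,\quad\|z\|\le1 .$$
Hence $\Phi(u)=\lim_n\Phi_{n-1}(u_n)=\inf\Phi$. In particular $\Phi_0(u)\le\Phi(u)\le\Phi(1)\le5$, so
$$\sum_{x\in F}\|[x,u]\|_2^2\le5\varepsilon. \tag{5.2}$$

**Step 2: the minimizer has small trace.** Write $b=b_\alpha$ and $v(s)=ue^{isb}$, so that $v'(0)=iub$ and $v''(0)=-ub^2$. We compute second derivatives at $s=0$, and then take the limit in $\alpha$ using (5.1), with $u$ and $z$ fixed:
$$
\begin{aligned}
\big(|\tau(v)|^2\big)''&=2|\tau(ub)|^2-2\operatorname{Re}\big(\tau(ub^2)\overline{\tau(u)}\big)&&\longrightarrow\ -2|\tau(u)|^2,\\
\big(\|[x,v]\|_2^2\big)''&=2\|[x,ub]\|_2^2-2\operatorname{Re}\langle[x,ub^2],[x,u]\rangle&&\longrightarrow\ 0,\\
\big(-\operatorname{Re}\tau(z^*v)\big)''&=\operatorname{Re}\tau(z^*ub^2)&&\longrightarrow\ \operatorname{Re}\tau(z^*u)\le1 .
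\end{aligned}
$$
To check the middle limit, put $c=[x,u]$. Then $[x,ub]=cb+u[x,b]$, where $\|u[x,b]\|_2\to0$ and $\|cb\|_2^2=\tau(c^*cb^2)\to\|c\|_2^2$. Also
$$\langle[x,ub^2],c\rangle=\tau\big([c^*,x]ub^2\big)\longrightarrow\tau\big([c^*,x]u\big)=\|c\|_2^2 .$$

Since $u$ minimizes $\Phi$, we have $(\Phi\circ v)''(0)\ge0$ for every $\alpha$. In the limit this gives
$$|\tau(u)|^2\le\varepsilon. \tag{5.3}$$

**Step 3: making the trace exactly zero.** By (5.2) and (5.3) there are unitaries $u$ whose trace and whose commutators with $F$ are arbitrarily small. After a small norm perturbation and multiplication by a scalar, we may assume that $u$ has finite spectrum and $\tau(u)=r\ge0$.

Under each minimal spectral projection $p$ of $u$, choose a projection of trace $\frac r{1+r}\tau(p)$. Let $e$ be their sum. Then $u(1-e)-e$ is a unitary of trace zero, at $\|\cdot\|_2$-distance at most $2\sqrt r$ from $u$. So $N$ has property $\Gamma$. ∎

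## 6. Proofs of the theorems

*Proof of Theorem B.* The implication (i)⇒(ii) is Proposition 2, and (ii)⇒(i) is immediate from the definitions. The implication (ii)⇒(iii) is Proposition 4. In countable dimension, (iii)⇒(ii) is Proposition 5. ∎

*Proof of Theorem A.* By separability, every finite subset of $N$ lies in a domain of countable dimension.

(1)⇒(2) and (3). By Proposition 2, $N$ has a Kazhdan set $F$, so it does not have property $\Gamma$. The rest of (2) follows from Propositions 2 and 4. For (3), take a domain $N_0\supset F$ of countable dimension and apply Proposition 4 to any domain containing $N_0$.

(3)⇒(1). By Proposition 5, the domain $N_0+\mathbb C1$ contains a Kazhdan set. So $N$ has property (T).

(2)⇒(1). By Proposition 6, $N$ has a non-$\Gamma$ set. Let $A$ be a domain of countable dimension containing it. By (2) and Proposition 5, $A$ contains a Kazhdan set. So $N$ has property (T). ∎

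## Appendix. The auxiliary conditions of [Pe, Theorem 3.2]

Nothing above depends on this appendix, whose arguments essentially follow Peterson's.

A $*$-preserving linear map $\Psi:A\to L^1(N)$ is *conditionally completely negative* (c.c.n.) if $\sum_{j,k}y_k^*\Psi(x_k^*x_j)y_j\le0$ whenever $x_j,y_j\in A$ and $\sum_jx_jy_j=0$. It is *symmetric* if $\tau(\Psi(x)y)=\tau(x\Psi(y))$, and *conservative* if $\tau\circ\Psi=0$. It is *closable* if the form $x\mapsto\tau(\Psi(x)x^*)$ is closable on $L^2(N)$.

Call a completely positive map $\phi:N\to N$ *admissible* if $\phi(1)\le1$ and $\tau\circ\phi\le\tau$. Such a map is an $L^2$-contraction, and its adjoint $\phi^*$ is admissible.

For a domain $A$ of countable dimension, Peterson considers these conditions:

- (a) $N$ has property (T).
- (b) $A$ contains a Kazhdan set.
- (c) Every closable derivation on $A$ is inner.
- (d) Every closable, conservative, symmetric c.c.n. map on $A$ is $\|\cdot\|_1$-bounded on the unit ball of $A$.
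- (e) There are a finite $F'\subset A$ and $K'>0$ such that $\langle y-\phi(y),y\rangle\le K'\max_{x\in F'}\|x-\phi(x)\|_2$ for all admissible $\phi=\phi^*$ and all $y\in N$ with $\|y\|\le1$.

His theorem states that (b)⇒(c)⇒(d)⇒(e)⇒(a), and that (a)⇒(b) if $A$ contains a non-$\Gamma$ set. After Theorem B, three implications remain.

**(c)⇒(d).** Let $\Psi$ be conservative, symmetric and c.c.n. Then $\Psi(1)=0$. On the kernel $\Omega$ of the multiplication map $A\otimes A\to A$, the form
$$\langle x\otimes y,x'\otimes y'\rangle=-\tfrac12\tau\big(\Psi(x'^*x)yy'^*\big)=-\tfrac12\tau\big(x'^*x\,\Psi(yy'^*)\big)$$
is positive semidefinite. Let $A$ act by $a(x\otimes y)a'=ax\otimes ya'$. Both actions respect adjoints.

The two formulas show that the matrix coefficients of both actions extend to normal functionals on $N$. The diagonal coefficients are nonnegative on elements $a^*a$ with $a\in A$, hence positive by Kaplansky's theorem. So the actions are bounded and extend normally to $N$, and the separated completion of $\Omega$ is a bimodule.

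The derivation $\delta(x)=x\otimes1-1\otimes x$ satisfies
$$\langle\delta(x),\delta(y)\rangle=\tau(\Psi(x)y^*). \tag{A.1}$$
If $\Psi$ is closable, so is $\delta$, and (c) gives $\delta=[\,\cdot\,,\xi]$. Then (A.1) and Kaplansky's theorem give $\|\Psi(x)\|_1\le4\|\xi\|^2\|x\|$.

**(d)⇒(e).** Let $x_1,x_2,\dots$ span $A$. If (e) fails, there are admissible $\phi_k=\phi_k^*$ and contractions $y_k$ with
$$c_k:=\langle y_k-\phi_k(y_k),y_k\rangle>4^k\max_{j\le k}\|x_j-\phi_k(x_j)\|_2 .$$
By Kaplansky's theorem we may take $y_k\in A$. The series $\Theta=\sum_k2^kc_k^{-1}(\mathrm{id}-\phi_k)$ converges in $L^2(N)$ at each point of $A$. Its terms are positive operators on $L^2(N)$, so $\langle\Theta(y_k),y_k\rangle\ge2^k$.

Put $h=\Theta(1)$ and $\Psi(x)=\Theta(x)-\frac12(hx+xh)$. This map is symmetric and conservative. It is c.c.n. because each $-\phi_k$ is, while left and right multiplications contribute zero to the defining sums. By (A.1), $\Psi$ is a positive symmetric operator on $L^2(N)$, so its form is closable. But $\|\Psi(y_k)\|_1\ge2^k-\|h\|_1$, contradicting (d).

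**(e)⇒(a).** We verify the second of the two equivalent definitions of property (T) given in [Pe, §3], following [Po2]. It requires that admissible maps sufficiently $\|\cdot\|_2$-close to the identity on a suitable finite set be uniformly close to it on the unit ball.

Every Hilbert space contraction $T$ satisfies $\|x-Tx\|^2\le2\operatorname{Re}\langle x-Tx,x\rangle$. Let $\phi$ be admissible with $\|x-\phi(x)\|_2\le\gamma$ for $x\in F'$, and put $\psi=(\phi+\phi^*)/2$. Then $\|x-\psi(x)\|_2^2\le2\gamma\|x\|_2$ for $x\in F'$. For $\|y\|\le1$, condition (e) gives
$$\|y-\phi(y)\|_2^2\le2\langle y-\psi(y),y\rangle\le2K'\max_{x\in F'}\big(2\gamma\|x\|_2\big)^{1/2}.$$
The right side tends to $0$ with $\gamma$. ∎
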